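\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\be}{{\mathbf e}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Non-uniqueness of finite energy solutions for a conducting
elastic body interacting with a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
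\maketitle

\begin{abstract}
We study the uniqueness problem for the 3D equations of magnetoelasticity in
a bounded domain, that is, for the Lam\'e system coupled with the resistive
induction equation through the Lorentz force. Global weak solutions have been
known to exist since 1992. Our main theorem says that they are not unique.
For every constant applied field, and with no external force, there is a
dense set of finite energy data each of which gives rise to a continuum of
weak solutions satisfying the energy inequality. In the absence of an applied
field, a magnetic field can appear although it is zero initially. This
happens for initial velocities which lie in $H^s$ for all $s<1/2$, and our
second theorem shows that it cannot happen at $s=1/2$. The proof is based on
an explicit self-similar shear wave which acts as a dynamo.
\end{abstract}

\section{Introduction}
We consider a coupled hyperbolic--parabolic system which governs the
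vibrations of an electrically conducting elastic body placed in a constant
magnetic field. The body is homogeneous, isotropic and non-ferromagnetic. Its
motion induces currents, and these act back on the body through the Lorentz
force. For the derivation of the model we refer to \cite{EM}.

Let $\Om\subset\R^3$ be a bounded simply connected domain with smooth
boundary and outer normal $n$. We denote by $u(t,x)$ the displacement, by
$H_e\in\R^3$ the applied field and by $h(t,x)$ the induced field. The
equations are
\begin{gather*}
\varrho u_{tt}-\mu\Delta u-\mu'\nabla\di u=\mu_0\curl h\times(H_e+h),\\
h_t+\nu\curl\curl h=\curl\big(u_t\times(H_e+h)\big),\qquad \di h=0 .
\end{gather*}
The density $\varrho$, the shear modulus $\mu$, the permeability $\mu_0$ and
the magnetic diffusivity $\nu$ are positive, and $\mu'\ge0$ is the sum of the
two Lam\'e constants. A change of units makes $\varrho=\mu=\mu_0=\nu=1$.
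Thus, with the notation $b=H_e+h$, we deal with the problem
\begin{gather}
u_{tt}-\Delta u-\mu'\nabla\di u=\curl h\times b
\quad\mbox{in }(0,\infty)\times\Om,\label{el}\\
h_t+\curl\curl h=\curl(u_t\times b),\quad\di h=0
\quad\mbox{in }(0,\infty)\times\Om,\label{ind}
\end{gather}
with a clamped and perfectly conducting boundary,
\begin{equation}\label{bc}
u=0,\quad h\cdot n=0,\quad\curl h\times n=0\quad\mbox{on }\pd\Om,
\end{equation}
and with the initial data
\begin{equation}\label{ic}
u|_{t=0}=u_0,\quad u_t|_{t=0}=u_1,\quad h|_{t=0}=h_0 .
\end{equation}

The linearized system has been studied mainly from the point of view of
energy decay, see \cite{AD,Duy,MZ} and the references therein. For the
nonlinear problem \eqref{el}--\eqref{ic} the existence of global weak
solutions was proved by Botsenyuk \cite{Bot92}; for time-periodic solutions
we refer to \cite{MO,Oli}. In two dimensions existence and uniqueness hold
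without smallness assumptions, see \cite{Bot96b,VP}. In three dimensions
uniqueness is known for strong solutions with small data \cite{Bot96a,Oli},
and for weak solutions under additional smoothness hypotheses
(Vishnevskii and Priimenko \cite{VP}). As far as we know, it has remained
open whether three-dimensional weak solutions of finite energy are unique.

Our main goal is to answer this question in the negative. We prove that for
every $\Om$ and every $H_e$ a dense set of finite energy data admits a
continuum of weak solutions, all of which satisfy the energy inequality (see
Theorem~\ref{th:main}). Thus some additional hypothesis in the
three-dimensional uniqueness theorem is unavoidable. Our data are smooth
outside one interior point, and $(u_0;u_1)\in H^{1+s}\times H^s$ for all
$s<1/2$. If $H_e=0$ we can take $h_0=0$, and for such data the exponent $1/2$
is sharp (see Theorem~\ref{th:sharp}).

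The following remark explains the mechanism informally.

\begin{remark}
{\bf (A)} A free elastic wave with initial velocity of size $|x|^{-1}$ has
locally finite energy. At time $t$ it has amplitude $t^{-1}$ on the length
scale $t$. Hence its magnetic Reynolds number stays constant as $t\to0$.

{\bf (B)} On this length scale the magnetic field evolves in time $t^2$,
while the wave changes in time $t$. So the field sees an almost steady flow.
If this flow is a dynamo with growth rate $\ga t^{-2}$, we expect fields
behaving like $e^{-\ga/t}$, which are invisible in the initial data.
\end{remark}

The idea of deriving non-uniqueness from the instability of a self-similar
solution is due to Jia and \v{S}ver\'ak \cite{JS}. For the Navier--Stokes
equations it was realized with an external force by Albritton, Bru\'e and
Colombo \cite{ABC} (see \cite{ABC2} for bounded domains), and without a force
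by Hou, Wang and Yang \cite{HWY}, whose proof is computer-assisted; see also
\cite{HQSZ}. For non-uniqueness results of other types in
magnetohydrodynamics we refer to \cite{Dai,LZZ}. In contrast with these
fluid models, system \eqref{el}--\eqref{ind} has no scaling symmetry, and its
velocity is not smoothed by viscosity. Moreover, since no force is available,
the unstable profile has to be found among exact solutions of the wave
equation.

We obtain it from two circularly polarized shear waves and prove its
instability by means of the $\alpha$-effect of dynamo theory (see \cite{Mof}
and, for rigorous results based on periodic flows, \cite{CSV,GV,Rob}). The
nonlinear argument is carried out for weak solutions. We compare them with
the linear evolution in a norm which is one derivative weaker than the energy
norm, a device familiar from uniqueness proofs in shell theory \cite{CR,Sed}.
We then recover the energy norm from the energy inequality, in the spirit of
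the bootstrap argument of \cite{GHS}.

Section~\ref{sec:pre} collects notation and facts on the induction operator.
The dynamo wave is constructed in Section~\ref{sec:wave}.
Section~\ref{sec:main} contains the statement and the proof of the main
theorem, and Section~\ref{sec:sharp} is devoted to its sharpness.

\section{Preliminaries}\label{sec:pre}
Here we fix the functional setting and describe the linear problem used
throughout the paper.

\subsection{Spaces and notation}
We use the same symbols for spaces of scalar and vector functions. The norm
and the inner product in $L_2$ (over $\Om$ or $\R^3$) are $\|\cdot\|$ and
$(\cdot,\cdot)$. The norm in $H^s$ is $\|\cdot\|_s$, and on $\R^3$ we take
$\|f\|_s=\|(1-\Delta)^{s/2}f\|$. We often use the embedding
$L_{3/2}\subset H^{-1}$. By $B_r$ we denote the ball $\{|x|<r\}$.

Let $A=-\Delta-\mu'\nabla\di$ with $D(A)=H^2(\Om)\cap H^1_0(\Om)$, and let
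\[
X=\{h\in L_2(\Om):\ \di h=0,\ h\cdot n|_{\pd\Om}=0\},\qquad
V=X\cap H^1(\Om).
\]
The following facts are standard, see, e.g., \cite{DL,ST}. Solenoidal fields
from $C_0^\infty(\Om)$ are dense in $X$, and
$\|h\|_1\le C(\|\curl h\|+\|h\|)$ on $V$. The form $(\curl h,\curl\psi)$ on
$V$ generates in $X$ a self-adjoint operator $M$ with compact resolvent, for
which
\[
D(M)=\{h\in X\cap H^2(\Om):\ \curl h\times n|_{\pd\Om}=0\},\quad
\|h\|_2\le C(\|Mh\|+\|h\|).
\]
The phase space is $\cH=H^1_0(\Om)\times L_2(\Om)\times X$ with the norm
\[
\|(u;w;h)\|_\cH^2=\|A^{1/2}u\|^2+\|w\|^2+\|h\|^2 .
\]

Given $\beta>0$, let $R_s$ be the rotation about the $x_3$-axis by the angle
$-\beta\log s$, and put
\[
(\cS_sf)(\xi)=sR_s^{-1}f(sR_s\xi),\qquad s>0 .
\]
Then $\cS_s\cS_r=\cS_{sr}$ and $\|\cS_sf\|_{L_p}=s^{1-3/p}\|f\|_{L_p}$. This
group is strongly continuous in $L_p(\R^3)$ for $p<\infty$.

\subsection{Induction operator}
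Let $W$ be a real vector field on $\R^3$ with $|W(\xi)|\le C(1+|\xi|)^{-1}$.
In the space $H^{-1}(\R^3)$, complexified when we speak of the spectrum, we
consider
\[
\cL_WH=\Delta H+\curl(W\times H),\qquad D(\cL_W)=H^1(\R^3),
\]
and we set $\ga(W)=\max\{0,\,\sup\re{\rm spec}\,\cL_W\}$.

\begin{proposition}\label{pr:ind}
The operator $\cL_W$ has the following properties.
\begin{itemize}
\item[{\bf(1)}] It generates an analytic semigroup. In every half-plane
$\re\lambda\ge\ga>0$ its spectrum consists of finitely many eigenvalues of
finite algebraic multiplicity, whose root vectors are solenoidal. The
function $a\mapsto\ga(aW)$ is continuous on $[0,1]$.
\item[{\bf(2)}] If $H\in L_2(0,S;L_2)$ and $H_\si=\cL_WH+F$ with
$F\in L_2(0,S;H^{-2})$, then $H\in C([0,S];H^{-1})$ and
\begin{equation}\label{weak-est}
\frac{d}{d\si}\|H\|_{-1}^2+\|H\|^2\le C\big(\|H\|_{-1}^2+\|F\|_{-2}^2\big),
\end{equation}
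where $C$ depends on $\|W\|_{L_\infty}$ only.
\end{itemize}
\end{proposition}

\begin{proof}
The operator $\cL_W-\Delta$ is compact from $H^1$ to $H^{-1}$ and bounded
from $L_2$ to $H^{-1}$. Hence it has relative bound zero, and the spectra of
$\cL_{aW}$, $0\le a\le1$, meet the right half-plane within a fixed bounded
set. Analyticity of the semigroup, discreteness of this part of the spectrum
and its continuous dependence on $a$ now follow from perturbation theory
\cite[Chapters IV, VII, IX]{Kato}. If $(\cL_W-\lambda)^mH=0$ with
$\re\lambda>0$, then $(\Delta-\lambda)^m\di H=0$, so $\di H=0$.

In (2) we have $H_\si\in L_2(0,S;H^{-2})$, which gives the continuity and
allows us to multiply the equation by $(1-\Delta)^{-1}H$. We get
\[
\frac12\frac{d}{d\si}\|H\|_{-1}^2+\|H\|^2\le\|H\|_{-1}^2
+\|W\|_{L_\infty}\|H\|\,\|H\|_{-1}+\|F\|_{-2}\|H\|,
\]
and \eqref{weak-est} follows.
\end{proof}

\section{Self-similar dynamo waves}\label{sec:wave}
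In this section we construct a free shear wave whose velocity, up to dilation
and rotation, is a fixed flow with an unstable induction operator.

\begin{proposition}\label{pr:wave}
For every $\ga_*>0$ there exist $\beta>0$ and a real field $U(t,x)$, locally
Lipschitz on $\{t\ge0,\ (t,x)\ne0\}$, with the following properties.
\begin{itemize}
\item[{\bf(1)}] $U$ vanishes for $|x|\le t$, is smooth for $|x|>t$, and
$|U|+|x|\,|\nabla_{t,x}U|\le C$. At $t=0$ its derivatives of order $m$ in
$(t,x)$ are $O(|x|^{-m})$. For $t>0$ we have $\di U=0$ and
$\pd_t^2U=\Delta U$ in the sense of distributions.
\item[{\bf(2)}] $\pd_tU(t)=\cS_{1/t}W$ for all $t>0$, where $W=\pd_tU(1)$.
\item[{\bf(3)}] $0<\ga(W)<\ga_*$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1. The wave.}
Let $c_1=0$, $c_2=1/2$ and $\Gamma_j=(1-c_j^2)^{-1/2}$. We use the Lorentz
coordinates
\[
t^{(j)}=\Gamma_j(t-c_jx_3),\qquad x^{(j)}=(x_1;x_2;\Gamma_j(x_3-c_jt)),
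\]
and put $r_j=|x^{(j)}|$, $\tau_j=r_j-t^{(j)}$, $k_j=\nabla_x\tau_j$. Since
$r_j^2-(t^{(j)})^2=|x|^2-t^2$, for $t\ge0$ the function $\tau_j$ has the same
sign as $|x|-t$. On the set $\{|x|\ge t\ge0,\ x\neq0\}$ the function $r_j$ is
comparable with $|x|$, the function $\tau_j$ is smooth and homogeneous of
degree one, and
\[
|k_j|=-\pd_t\tau_j=\Gamma_j\big(1+c_jx^{(j)}_3/r_j\big)\ge1/2 .
\]
Let $\be=(1;i;0)$. With a constant $c_0>0$ to be chosen in Step 2, we define
\[
\Pi=\be\sum_{j=1}^2\frac{(\tau_j)_+^{3+i\beta}}{r_j},\qquad
\Psi=\curl\curl\Pi+i\curl\pd_t\Pi,\qquad U=c_0\beta^{-5/2}\re\Psi ,
\]
where $\Pi=0$ for $|x|\le t$. Each term of $\Pi$ is a spherical wave in its
own Lorentz frame and has locally Lipschitz second derivatives. Also, $\Psi$
is homogeneous of degree $i\beta$. This gives (1).

The functions $r_j$ and $\tau_j$ are axisymmetric, and
$R_s^{-1}\be=s^{-i\beta}\be$. Therefore
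$R_s^{-1}\Psi(st,sR_s\xi)=\Psi(t,\xi)$, and differentiation in $t$ gives (2).

In the rest of the proof all functions are taken at $t=1$, $x=\xi$. The
formulas are written for $|\xi|>1$, and the fields are extended by zero to
the unit ball. Constants do not depend on $\beta\ge1$. The leading term of
$\pd_t\Psi$ arises when all three derivatives fall on $\tau_j^{3+i\beta}$.
Thus
\begin{equation}\label{W-exp}
W=c_0\beta^{1/2}\sum_{j}\re\big(a_j\tau_j^{i\beta}\big)
+O\big(\beta^{-1/2}|\xi|^{-1}\big),
\end{equation}
where
\[
a_j=\frac{i|k_j|^3}{r_j}\Big[\hat k_j\times(\hat k_j\times\be)
-i\,\hat k_j\times\be\Big],\qquad\hat k_j=k_j/|k_j| .
\]
Direct calculation shows that $a_j=i\hat k_j\times a_j$. Consequently
\begin{equation}\label{helic}
k_j\cdot a_j=0,\qquad\bar a_j\times a_j=i|a_j|^2\hat k_j .
\end{equation}
By homogeneity, the product of $\tau_ja_j$ with any smooth function of $k_j$
is bounded together with its gradient. It vanishes at $|\xi|=1$, so its
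extension by zero is Lipschitz.

At the point $\xi_0=(2;0;0)$ we have $k_1=(1;0;0)$, while the third component
of $k_2$ equals $\Gamma_2c_2(1-\Gamma_2/r_2)$ with $r_2^2=3+\Gamma_2^2$. The
third component of the square bracket in $a_j$ is
$(\hat k_j\cdot\be)(1+(\hat k_j)_3)$, which is not zero off the $x_3$-axis.
Hence
\begin{equation}\label{nondeg}
k_1\times k_2\ne0,\quad a_1\ne0,\quad a_2\ne0\qquad\mbox{near }\xi_0 .
\end{equation}

{\em Step 2. The mean field operator.}
Let $N(\xi)$ be the real $3\times2$ matrix with the columns
$|a_j|\big(\tau_j/(2|k_j|^3)\big)^{1/2}k_j$. Then
$|N|\le C(1+|\xi|)^{-1/2}$. Therefore the operator
\[
J=N^\top(1-\Delta)^{-1}\curl N
\]
is compact and self-adjoint in $L_2(\R^3;\mathbb C^2)$. We claim that it has
a negative eigenvalue.

By \eqref{nondeg} we can choose a unit vector $\omega$ and a real function
$0\ne\vartheta\in C_0^\infty$, supported near $\xi_0$, such that
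$\omega\cdot(k_1\times k_2)<0$ on its support. The field
$\psi_L=\vartheta\,(k_1+ik_2)e^{iL\omega\cdot\xi}$ has the form $Nf_L$ with
$f_L\in L_2$. By the Plancherel theorem, as $L\to\infty$,
\[
L(Jf_L,f_L)=L\big((1-\Delta)^{-1}\curl\psi_L,\psi_L\big)\to
2\int\vartheta^2\,\omega\cdot(k_1\times k_2)\,d\xi<0 .
\]
This proves the claim.

We fix $c_0$ so that $Jf=-c_0^{-2}f$ for some $f\ne0$, and set
\[
\alpha=-c_0^2NN^\top,\qquad
\cT(\lambda)m=(\lambda-\Delta)m-\curl(\alpha m).
\]
The field $m=(1-\Delta)^{-1}\curl(Nf)\in H^1$ satisfies
$N^\top m=-c_0^{-2}f$. Thus $m\neq0$, $\alpha m=Nf$ and $\cT(1)m=0$.

For $\re\lambda>0$ the operator $\cT(\lambda):H^1\to H^{-1}$ is Fredholm of
index zero, and it is invertible for large $\lambda$. Therefore $\cT(1)$ is
not surjective. By the analytic Fredholm theorem there is $\rho\in(0,1)$ such
that $\cT(\lambda)$ is invertible for $|\lambda-1|=\rho$.

\smallskip
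{\em Step 3. The corrector.}
We define a real matrix field $Z$ by its action on $m\in\R^3$:
\[
Zm=c_0\beta^{-1/2}\sum_j\frac{k_j\cdot m}{|k_j|^2}
\re\big(ia_j\tau_j^{1+i\beta}\big).
\]
It is Lipschitz and $|Z|\le C\beta^{-1/2}$. So $I+Z$ is an isomorphism of
$H^1$ for large $\beta$. Let us show that
\begin{equation}\label{corr}
\|\Delta(Zm)+\curl(W\times m)\|_{-1}\le C\beta^{-1/2}\|m\|_1,\qquad m\in H^1.
\end{equation}
Here we write components with upper indices. The field in \eqref{corr} equals
\[
\sum_l\pd_l\big[Z\pd_lm+(\pd_lZ)m+m^lW-W^lm\big].
\]
By \eqref{W-exp}, up to terms bounded by $C\beta^{-1/2}(|m|+|\nabla m|)$, the
square bracket is the sum over $j$ of
$c_0\re(\beta^{1/2}\tau^{i\beta}T_l)\,m$. We have omitted the index $j$, and
the matrix $T_l$ is given by
\[
T_lm=m^la-a^lm-k^l|k|^{-2}(k\cdot m)a .
\]
It follows from \eqref{helic} that $\sum_lk^lT_l=0$. Hence the Lipschitz
matrices
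\[
\Sigma_{ln}=-i\beta^{-1/2}\tau^{1+i\beta}|k|^{-2}(k^nT_l-k^lT_n)
\]
satisfy $|\Sigma_{ln}|\le C\beta^{-1/2}$ and
$\sum_n\pd_n\Sigma_{ln}=\beta^{1/2}\tau^{i\beta}T_l+O(\beta^{-1/2})$. Since
$\Sigma_{ln}=-\Sigma_{nl}$, we have
\[
\sum_{l,n}\pd_l\big[(\pd_n\Sigma_{ln})m\big]
=-\sum_{l,n}\pd_l\big[\Sigma_{ln}\pd_nm\big],
\]
and \eqref{corr} follows.

Define the matrix $\alpha_\beta$ by $\alpha_\beta m=W\times Zm$. Then
$|\alpha_\beta|\le C(1+|\xi|)^{-1}$. The oscillating terms of $\alpha_\beta$
contain the factors $e^{\pm i\beta\varphi}$, where $\varphi$ is one of the
functions $2\log\tau_j$, $\log\tau_1\pm\log\tau_2$. These functions are real
analytic in $\{|\xi|>1\}$ and nonconstant by \eqref{nondeg}. So
$\nabla\varphi\ne0$ almost everywhere, and the oscillating terms tend to zero
$*$-weakly in $L_\infty$. By \eqref{helic} the non-oscillating part of
$\alpha_\beta m$ is
\[
c_0^2\sum_j\frac{\tau_j\,k_j\cdot m}{2|k_j|^2}\re(i\bar a_j\times a_j)
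=\alpha m .
\]
Thus $\alpha_\beta\to\alpha$ $*$-weakly in $L_\infty$ as $\beta\to\infty$.

\smallskip
{\em Step 4. Instability.}
Let $\cT_\beta(\lambda)=(\lambda-\cL_W)(I+Z)$. By \eqref{corr}, for
$|\lambda-1|\le\rho$,
\begin{equation}\label{Tb}
\|\cT_\beta(\lambda)m-(\lambda-\Delta)m+\curl(\alpha_\beta m)\|_{-1}
\le C\beta^{-1/2}\|m\|_1 .
\end{equation}
Suppose that $\beta_n\to\infty$, $\lambda_n\to\lambda$ in this disc, and
$m_n\rightharpoonup m$ in $H^1$. The Rellich theorem and the uniform decay of
$\alpha_\beta$ give
\begin{equation}\label{T-conv}
\|\alpha_{\beta_n}(m_n-m)\|\to0,\qquad
\cT_{\beta_n}(\lambda_n)m_n\rightharpoonup\cT(\lambda)m\ \mbox{ in }H^{-1}.
\end{equation}
We claim that for all large $\beta$
\begin{equation}\label{circle}
\|m\|_1\le C\|\cT_\beta(\lambda)m\|_{-1},\qquad|\lambda-1|=\rho .
\end{equation}
Otherwise there is a sequence as above, with $\lambda_n$ on the circle,
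$\|m_n\|_1=1$ and $\cT_{\beta_n}(\lambda_n)m_n\to0$. Then \eqref{T-conv}
yields $m=0$ and $\|\alpha_{\beta_n}m_n\|\to0$. By \eqref{Tb} we get
$\|(\lambda_n-\Delta)m_n\|_{-1}\to0$, which contradicts $\|m_n\|_1=1$.

Assume that for a sequence $\beta\to\infty$ the operator $\cL_W$ has no
spectrum in the disc $|\lambda-1|\le\rho$. Then $\cT_\beta(\lambda)^{-1}$ is
holomorphic there. By \eqref{circle} and the maximum principle the operators
$\cT_\beta(1)^{-1}:H^{-1}\to H^1$ are uniformly bounded. For any
$g\in H^{-1}$, a weak limit point $m$ of $\cT_\beta(1)^{-1}g$ solves
$\cT(1)m=g$ by \eqref{T-conv}. This is impossible, since $\cT(1)$ is not
surjective.

Hence $\ga(W)>0$ for some $\beta$. Since $\ga(0)=0$,
Proposition~\ref{pr:ind}(1) allows us to achieve (3) by multiplying $U$ by a
suitable number from $(0,1]$.
\end{proof}

\section{Non-Uniqueness Theorem}\label{sec:main}
We need solutions which start at an arbitrary moment $t_0\ge0$.

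\begin{definition}\label{de:sol}
A function $y=(u;u_t;h)$ is called a weak solution to
\eqref{el}--\eqref{bc} on $[t_0,\infty)$ with the data $y_0\in\cH$ if
\begin{itemize}
\item $y$ is weakly continuous in $\cH$, $y(t_0)=y_0$, and
$h\in L_2(t_0,T;V)$ for every $T>t_0$;
\item for all $\varphi\in H^1_0(\Om)$ and $\psi\in X\cap H^2(\Om)$, in the
sense of distributions in $t$,
\begin{align}
\frac{d}{dt}(u_t,\varphi)+(A^{1/2}u,A^{1/2}\varphi)
&=(\curl h\times b,\varphi),\label{w1}\\
\frac{d}{dt}(h,\psi)+(\curl h,\curl\psi)&=(u_t\times b,\curl\psi);\label{w2}
\end{align}
\item for every $t\ge t_0$ the energy inequality holds:
\begin{equation}\label{energy}
\|y(t)\|_\cH^2+2\int_{t_0}^t\|\curl h\|^2d\tau\le\|y_0\|_\cH^2 .
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}\label{re:sol}
{\bf(1)} The orthogonal projection onto $X$ does not change the curl of a
field from $C_0^\infty(\Om)$. So \eqref{w2} implies that
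$b_t=\Delta b+\curl(u_t\times b)$ in the sense of distributions in
$(t_0,\infty)\times\Om$.

{\bf(2)} We recall the compactness argument behind the existence theorem.
Consider a sequence of weak solutions with bounded data, or of Galerkin
approximations built on smooth bases of $H^1_0(\Om)$ and $X\cap H^2(\Om)$.
By \eqref{w1}--\eqref{energy} their coefficients in these bases are
equicontinuous in $t$. So a subsequence converges weakly in $\cH$, locally
uniformly in $t$. The bound for $h$ in $L_2(t_0,T;V)$ then gives strong
convergence of $h$ in $L_2(t_0,T;L_3(\Om))$. This suffices to pass to the
limit in \eqref{w1} and \eqref{w2}. The left-hand side of \eqref{energy} is
lower semicontinuous under this convergence.
\end{remark}

We can now state the main result of the paper.

\begin{theorem}\label{th:main}
Let $H_e\in\R^3$ and $x_0\in\Om$ be arbitrary. There is a dense set
$\mathcal D\subset\cH$ such that for every $y_0=(u_0;u_1;h_0)\in\mathcal D$
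and every $T_*>0$ problem \eqref{el}--\eqref{ic} has a continuum of weak
solutions on $[0,\infty)$ whose magnetic components are pairwise different on
$[0,T_*]$. In addition:
\begin{itemize}
\item The data are compactly supported in $\Om$, the field $h_0$ is smooth,
and $u_0,u_1$ are smooth outside $x_0$. We have
$|\nabla u_0|+|u_1|\le C|x-x_0|^{-1}$ and $(u_0;u_1)\in H^{1+s}\times H^s$
for every $s<1/2$.
\item The solutions are strongly continuous in $\cH$ at $t=0$. Any two of
them satisfy $\|y^1(t)-y^2(t)\|_\cH\le Ce^{-c/t}$ with some $c>0$.
\item If $H_e=0$, then the elements of $\mathcal D$ with $h_0=0$ are dense in
$H^1_0(\Om)\times L_2(\Om)\times\{0\}$.
\end{itemize}
\end{theorem}

\subsection*{Proof of Theorem~\ref{th:main}}
We may assume that $x_0=0$. Two auxiliary assertions come first. The first
one provides the regular part of our solutions.

\begin{proposition}\label{pr:reg}
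Let $(u_0^*;u_1^*;h_0)\in\cH$ have components in $C_0^\infty(\Om)$, and let
$g$ be a $C^1$ function of small $t\ge0$ with values in $L_2(\Om)$. Then on
some interval $[0,T_0]$ problem \eqref{el}--\eqref{bc}, with $g$ added to the
right-hand side of \eqref{el}, has a solution $(u^*;\bar h)$ with these data
such that
\[
u^*_t\in L_\infty(0,T_0;H^1_0),\quad
u^*_{tt},\,\bar h_t\in L_\infty(0,T_0;L_2),\quad
\bar h\in L_\infty(0,T_0;D(M)).
\]
If $H_e+h_0=0$ in a ball $B_d\Subset\Om$, then $\bar b=H_e+\bar h$ satisfies
\begin{equation}\label{leak}
\|\bar b(t)\|_{L_6(B_{d/2})}\le Ce^{-d^2/(192t)},\qquad0<t\le T_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $y=(u;w;h)$, $w=u_t$, be a Galerkin approximation built on the
eigenfunctions of $A$ and $M$. The energy relation bounds $\|y\|_\cH$. Put
$\cE=1+\|y_t\|_\cH^2$. Since $u_0^*,u_1^*\in D(A)$ and $h_0\in D(M)$, the
values $\cE(0)$ are uniformly bounded. As $w\times b$ vanishes on $\pd\Om$,
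the equation for $h$ and interpolation give
\[
\|h\|_2\le C\big(\|h\|+\|h_t\|+\|\curl(w\times b)\|\big)
\le C\cE^{1/2}\big(1+\|h\|_2^{3/4}\big).
\]
Hence $\|h\|_2\le C\cE^2$. Now we differentiate the equations in $t$ and
multiply them by $w_t$ and $h_t$. The terms containing $b$ cancel, and we get
\begin{align*}
\tfrac12\cE'+\|\curl h_t\|^2
&=(\curl h\times h_t,w_t)+(w\times h_t,\curl h_t)+(g_t,w_t)\\
&\le C\cE^{1/2}\|h_t\|_{L_3}\big(\cE^2+\|\curl h_t\|\big)+C\cE^{1/2}.
\end{align*}
Since $\|h_t\|_{L_3}^2\le C\cE^{1/2}(\|\curl h_t\|+\cE^{1/2})$, we obtain
$\cE'\le C\cE^4$. So $\cE$ is uniformly bounded on some interval $[0,T_0]$,
and the limit transition gives the solution.

To prove \eqref{leak} we take $\varphi=\min\{(d-|x|)_+,d/2\}$ and
$G=e^{\Lambda\varphi}-1$, where $\Lambda>0$. Then $G\bar b(0)=0$ and
$|\nabla G|\le\Lambda(G+1)$. We multiply the equation
$\bar b_t=\Delta\bar b+\curl(u^*_t\times\bar b)$ by $G^2\bar b$:
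\[
\frac12\frac{d}{dt}\|G\bar b\|^2+\|\nabla(G\bar b)\|^2
=\big\||\nabla G|\bar b\big\|^2
+\big(u_t^*\times G\bar b,\ \curl(G\bar b)+\nabla G\times\bar b\big).
\]
As $u_t^*$ is bounded in $L_6$, we have
$\|u_t^*\times G\bar b\|^2\le C\|G\bar b\|\,\|\nabla(G\bar b)\|$. Therefore
\[
\frac{d}{dt}\|G\bar b\|^2\le4\big\||\nabla G|\bar b\big\|^2+C\|G\bar b\|^2
\le(8\Lambda^2+C)\big(\|G\bar b\|^2+\|\bar b\|^2\big),
\]
with $C$ independent of $\Lambda$. Gronwall's lemma gives
$\|\bar b(t)\|_{L_2(B_{d/2})}\le Ce^{4\Lambda^2t-\Lambda d/2}$. For
$\Lambda=d/(16t)$ the exponent equals $-d^2/(64t)$. Interpolation with the
$L_\infty$ bound for $\bar b$ yields \eqref{leak}.
\end{proof}

It is important below that the exponent in \eqref{leak} depends on $d$ only.
The second assertion is a relative energy inequality.

\begin{proposition}\label{pr:rel}
Let $\bar y=(\bar u;\bar w;\bar h)\in C([t_0,T_0];\cH)$, where
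$\bar w=\bar u_t=w^*+v$. Assume that $w^*$ and $v$ are bounded in $L_3(\Om)$,
$\bar h$ is bounded in $D(M)$, $\bar h_t$ is bounded in $L_2(\Om)$, and that,
with $\bar b=H_e+\bar h$,
\begin{gather*}
\bar u_{tt}+A\bar u=\curl\bar h\times\bar b,\\
(\bar h_t,\psi)+(\curl\bar h,\curl\psi)=(w^*\times\bar b,\curl\psi),
\quad\psi\in V.
\end{gather*}
Let $y$ be a weak solution on $[t_0,\infty)$ and
$\tilde y=y-\bar y=(\tilde u;\tilde w;\tilde h)$. Then for $t_0\le t<T_0$
\begin{multline}\label{rel}
\frac12\|\tilde y(t)\|_\cH^2+\int_{t_0}^t\|\curl\tilde h\|^2d\tau
\le\frac12\|\tilde y(t_0)\|_\cH^2\\
+\int_{t_0}^t\Big[(v\times b+w^*\times\tilde h,\curl\tilde h)
-(\tilde w\times\tilde h,\curl\bar h)\Big]d\tau .
\end{multline}
\end{proposition}

\begin{proof}
We write $w=u_t$, $j=\curl h$ and $\bar\jmath=\curl\bar h$. The velocity
$\bar w$ is not an admissible test function in \eqref{w1}. As in the proofs
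of the energy equality in \cite{KL,CR}, we replace it by its time average.
Let $f^\eps(t)=\eps^{-1}\int_t^{t+\eps}f\,d\tau$. Then $\bar w^\eps$ is
continuous in $H^1_0$ and continuously differentiable in $L_2$, and
$A\bar u^\eps=(\bar\jmath\times\bar b)^\eps-\bar w^\eps_t$ is continuous in
$L_2$. Hence
\[
\frac{d}{dt}\big[(w,\bar w^\eps)+(A^{1/2}u,A^{1/2}\bar u^\eps)\big]
=(j\times b,\bar w^\eps)+\big((\bar\jmath\times\bar b)^\eps,w\big).
\]
Since $j\times b\in L_1(t_0,T_0;L_{3/2})$ and $\bar w^\eps$ is bounded in
$L_3$, we can let $\eps\to0$ in the integrated form of this relation. The
field $\bar h$ is admissible in \eqref{w2}, and $h$ is admissible in the
equation for $\bar h$. Altogether,
\[
\frac{d}{dt}(y,\bar y)_\cH=(j\times b,\bar w)+(\bar\jmath\times\bar b,w)
+(w\times b,\bar\jmath)+(w^*\times\bar b,j)-2(j,\bar\jmath).
\]
The linear energy identities for $\bar u$ and $\bar h$ give
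\[
\frac12\frac{d}{dt}\|\bar y\|_\cH^2
=-\|\bar\jmath\|^2-(v\times\bar b,\bar\jmath).
\]
We combine these two relations with \eqref{energy}. The cubic terms add up to
\[
(v\times b+w^*\times\tilde h,\,j)-(w\times\tilde h+v\times\bar b,\,\bar\jmath).
\]
Since $w\times\tilde h+v\times\bar b
=\tilde w\times\tilde h+w^*\times\tilde h+v\times b$, this is the integrand
in \eqref{rel}.
\end{proof}

The proof of the theorem takes seven steps.

\smallskip\noindent
{\em Step 1. The data and the reference function.}
Any element of $\cH$ can be approximated by $(u_0^*;u_1^*;h_0^*)\in\cH$ with
components in $C_0^\infty(\Om)$. Fix $\phi\in C_0^\infty(B_2)$ with
$0\le\phi\le1$ and $\phi=1$ on $B_1$. Near the origin
$H_e+h_0^*=\curl\mathbf a$, where $\mathbf a$ is smooth and $\mathbf a(0)=0$.
For small $d$ we put
\[
h_0=h_0^*-\curl\big(\phi(x/d)\,\mathbf a\big).
\]
Then $\|h_0-h_0^*\|=O(d^{3/2})$ and $H_e+h_0=0$ in $B_d$. If $H_e=0$ and
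$h_0^*=0$, we take $h_0=0$.

Now we fix $d$ and set
\[
\kappa=d^2/200,\qquad\ell(t)=e^{-\kappa/t}.
\]
Let $\beta$, $U$ and $W$ be given by Proposition~\ref{pr:wave} with
$\ga_*=\kappa/2$. We take $\chi(x)=\phi(x/\delta)$ with $\delta<d/8$ and
define
\[
y_0=\big(u_0^*+\chi U(0);\ u_1^*+\chi\pd_tU(0);\ h_0\big).
\]
We have $\|\chi U(0)\|_1+\|\chi\pd_tU(0)\|=O(\delta^{1/2})$. So the set
$\mathcal D$ of all such $y_0$ has both density properties in the theorem.
The regularity of $y_0$ follows from Proposition~\ref{pr:wave}(1). Indeed,
the part of $(\chi U(0);\chi\pd_tU(0))$ localized at $|x|\sim2^{-m}$ has norm
$O(2^{m(s-1/2)})$ in $H^{1+s}\times H^s$ for $0\le s\le1$.

The function $g=-(\pd_t^2+A)(\chi U)$ is supported in
$\{\delta\le|x|\le2\delta\}$ and is smooth for $0\le t<\delta$. Let
$(u^*;\bar h)$ be the corresponding solution from Proposition~\ref{pr:reg},
with $T_0<\min\{\delta,1\}$. We put
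\[
\bar u=u^*+\chi U,\quad w^*=u_t^*,\quad v=\chi\pd_tU,\quad
\bar y=(\bar u;\,w^*+v;\,\bar h).
\]
By dominated convergence $\bar y\in C([0,T_0];\cH)$, and $\bar y(0)=y_0$. The
hypotheses of Proposition~\ref{pr:rel} hold for every $t_0>0$. By
\eqref{leak},
\begin{equation}\label{leak2}
\|\bar b(t)\|_{L_6(B_{d/2})}=o(\ell(t))\quad\mbox{as }t\to0 .
\end{equation}

Let $\cL=\cL_W$, and let $P$ be its Riesz projection corresponding to the
eigenvalues with real part $\ga(W)$. It is real and has finite rank. By
Proposition~\ref{pr:ind}(1) there are numbers
$0<\ga_-<\ga_+<\ga(W)<\ga_1<\kappa/2$ such that for $\si\ge0$, in the
operator norm of $H^{-1}$,
\begin{equation}\label{dich}
\|e^{\si\cL}(I-P)\|\le Ce^{\ga_-\si},\quad
\|e^{-\si\cL}P\|\le Ce^{-\ga_+\si},\quad
\|e^{\si\cL}\|\le Ce^{\ga_1\si}.
\end{equation}
The range of $P$ consists of solenoidal fields from $H^1$. By density there
is a real solenoidal $\Phi\in C_0^\infty(\R^3)$ with $\|\Phi\|=1$ and
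$P\Phi\ne0$. Finally, we fix $\zeta\in C_0^\infty(B_{d/2})$ with
$0\le\zeta\le1$ and $\zeta=1$ on $B_{d/4}$. Thus $\zeta=1$ on the support
of $v$.

\smallskip\noindent
{\em Step 2. Seeded solutions.}
We decrease $T_0$ so that $\cS_{1/t}\Phi$ is supported in $B_{d/4}$ for
$t\le T_0$. Let $0<t_0<T_0$ and $\theta\ge0$. By a seeded solution we mean
any weak solution on $[t_0,\infty)$ with the data
\begin{equation}\label{seed}
\bar y(t_0)+(0;0;\theta\cS_{1/t_0}\Phi).
\end{equation}
For such a solution and $t_0\le t<T_0$ we define nonnegative functions $q$,
$D$ and $p$ by
\begin{gather*}
q(t)^2=\theta^2t_0+\int_{t_0}^t\|v\times b\|^2d\tau,\qquad
D(t)^2=q(t)^2+\ell(t)^2,\\
p(t)=t^{1/2}\|P\cS_t(\zeta b(t))\|_{-1}.
\end{gather*}
The function $q$ will control the distance from $\bar y$, and $p$ measures
the unstable part of the field. From now on the constants do not depend on
$t_0$, on $\theta$, or on the choice of the seeded solution.

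Both $w^*$ and $\curl\bar h$ are bounded in $L_6$ on $[0,T_0]$, and
$\|\tilde h\|_{L_3}^2\le C\|\tilde h\|\,\|\tilde h\|_1$. So the integrand on
the right-hand side of \eqref{rel} does not exceed
\[
\tfrac12\|\curl\tilde h\|^2+\|v\times b\|^2+C\|\tilde y\|_\cH^2 .
\]
Since $\|\tilde y(t_0)\|_\cH^2=\theta^2t_0$, Gronwall's lemma yields
\begin{equation}\label{rel2}
\|\tilde y(t)\|_\cH^2+\int_{t_0}^t\|\tilde h\|_1^2d\tau\le Cq(t)^2 .
\end{equation}
With \eqref{leak2} this gives $\|b(t)\|_{L_2(B_{d/2})}\le CD(t)$. Since
$|v|\le\|W\|_{L_\infty}/t$, we conclude that $(D^2)'\le Ct^{-2}D^2$. Thus,
for every $S>0$,
\begin{equation}\label{crude}
D(s')\le e^{CS}D(s),\qquad\mbox{where } s'=s+Ss^2<T_0 .
\end{equation}

\smallskip\noindent
{\em Step 3. Comparison with the linear evolution.}
Let
\[
p_S(s)=s^{1/2}\|e^{S\cL}P\cS_s(\zeta b(s))\|_{-1}.
\]
By \eqref{dich} there is a constant $C_1\ge1$, independent of $S$, such that
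\begin{equation}\label{lin}
p(s)\le C_1D(s),\qquad
C_1^{-1}e^{\ga_+S}p(s)\le p_S(s)\le C_1e^{\ga_1S}D(s).
\end{equation}
We claim that $C_1$ can be chosen, still independently of $S$, with the
following property. {\em For every $S>0$ there are $\eta_0\in(0,1)$ and
$T_1\in(0,T_0)$ such that the conditions $t_0\le s$, $s'\le T_1$ and
\begin{equation}\label{small}
D(s)^2\le\eta_0^2s
\end{equation}
imply}
\begin{equation}\label{step}
q(s')\le C_1\big(e^{\ga_-S}D(s)+p_S(s)\big),\qquad
p(s')\ge p_S(s)-\tfrac12D(s).
\end{equation}

To prove this we use the parabolic variables attached to the moment $s$. For
a vector field $f$ we write $\hat f(\si)=\cS_sf(t)$, where $t=s+s^2\si$ and
$0\le\si\le S$. We also put
\[
\hat\zeta(\xi)=\zeta(sR_s\xi),\quad\hat B=B_{d/(2s)},\quad
z(\si)=\cS_s\tilde w(t),\quad\hat D=s^{-1/2}D(s)\le\eta_0 .
\]
Below $C_S$ denotes constants depending on $S$, and $o(1)$ refers to $s\to0$
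with $S$ fixed. By \eqref{leak2}, \eqref{rel2} and \eqref{crude},
\begin{equation}\label{scaled}
\sup_{[0,S]}\Big(\|z\|_{L_2(\hat B)}^2+\|\hat b\|_{L_2(\hat B)}^2\Big)
+\int_0^S\|\hat b\|_{L_6(\hat B)}^2d\si\le C_S\hat D^2 .
\end{equation}
According to Proposition~\ref{pr:wave}(2), the velocity $w=u_t$ takes the
form $\hat w=W+\Theta+z$ on $\hat B$, where
\[
\Theta=(\cS_{s/t}W-W)+\cS_s\big(w^*-(1-\chi)\pd_tU\big).
\]
Here $W\in L_6$, the ratio $s/t$ tends to one, and $w^*-(1-\chi)\pd_tU$ is
bounded in $L_6(\Om)$. Therefore
$\sup_{[0,S]}\|\Theta\|_{L_6(\hat B)}=o(1)$.

By Remark~\ref{re:sol}(1) the field $H=\hat\zeta\hat b$ satisfies
$H_\si=\cL H+F$ in $\R^3$, with
\[
F=\curl\big((\Theta+z)\times H\big)-2\sum_l\pd_l(\hat b\,\pd_l\hat\zeta)
+\hat b\,\Delta\hat\zeta-\nabla\hat\zeta\times(\hat w\times\hat b).
\]
We have $|\nabla\hat\zeta|+|\Delta\hat\zeta|\le Cs$. All products of fields
are estimated in $L_{3/2}\subset H^{-1}$. For the terms with $W$ and $\Theta$
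we take $\hat b$ in $L_2$, and for those with $z$ we take $\hat b$ in $L_6$.
Then \eqref{scaled} gives
\[
\|F\|_{L_2(0,S;H^{-2})}\le C_S(\eta_0+o(1))\hat D .
\]
Let $H^0(\si)=e^{\si\cL}H(0)$. Applying \eqref{weak-est} to $H-H^0$ we obtain
\begin{equation}\label{err}
\|H(S)-H^0(S)\|_{-1}+\|H-H^0\|_{L_2(0,S;L_2)}\le C_S(\eta_0+o(1))\hat D .
\end{equation}
Next, $\|H(0)\|\le C\hat D$, and by \eqref{dich}
\[
\|H^0(\si)\|_{-1}\le Ce^{\ga_-\si}\hat D+Ce^{-\ga_+(S-\si)}s^{-1/2}p_S(s).
\]
We integrate \eqref{weak-est} for $H^0$ and use that $\ga_\pm>0$. This gives
\begin{equation}\label{H0}
s^{1/2}\|H^0\|_{L_2(0,S;L_2)}\le C\big(e^{\ga_-S}D(s)+p_S(s)\big),
\end{equation}
where $C$ does not depend on $S$. On the other hand,
\[
q(s')^2-q(s)^2=s\int_0^S\|\hat v\times\hat b\|^2d\si
\le s\|W\|_{L_\infty}^2\int_0^S\|H\|^2d\si .
\]
So the first inequality in \eqref{step} follows from \eqref{err} and
\eqref{H0} as soon as $C_S(\eta_0+o(1))\le1$.

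For the second one we note that $\cS_{s'}(\zeta b(s'))=\cS_{s'/s}H(S)$. The
operator $P:L_2\to H^{-1}$ has finite rank, and the $L_2$-adjoints of $\cS_r$
tend strongly to $I$ as $r\to1$. Hence $P(\cS_{s'/s}-I)=o(1)$ in the norm of
operators from $L_2$ to $H^{-1}$. Since $s'\ge s$, we find from
\eqref{scaled} and \eqref{err} that
\[
p(s')\ge p_S(s)-C_S(\eta_0+o(1))D(s).
\]
Taking $\eta_0$ and $T_1$ small we arrive at \eqref{step}.

\smallskip\noindent
{\em Step 4. Choice of the parameters.}
Let $K=\max\{4C_1,\,2/\|P\Phi\|_{-1}\}$. We fix $S$ such that
\[
e^{(\kappa/2-\ga_1)S}\ge4C_1^2,\qquad e^{(\ga_+-\ga_-)S}\ge2KC_1,
\]
and take $\eta_0$ and $T_1$ from Step 3. Then we fix
$T\le\min\{T_1,T_*,1/S\}$ so small that
\begin{equation}\label{T-small}
\sup_{t\le T}\frac{\ell(t)^2}{t}<\frac{\eta_0^2}{64K^2C_1^2},\qquad
t^{1/2}\|P\cS_t(\zeta\bar b(t))\|_{-1}\le\frac{\ell(t)}K\ \mbox{ for }t\le T.
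\end{equation}
The second condition is possible by \eqref{leak2}. For $t_0\le s<s'\le T$ we
have $s'\le2s$ and $S/2\le1/s-1/s'\le S$. For such $s$ two implications hold.
\begin{itemize}
\item[{\bf(A)}] If $q(s)\le\ell(s)$, then $q(s')\le\ell(s')$.
\item[{\bf(B)}] If $\ell(s)\le q(s)\le Kp(s)$ and $q(s)^2\le\eta_0^2s/4$,
then $q(s')\le Kp(s')$ and $p(s')\ge2p(s)$.
\end{itemize}
In both cases \eqref{small} follows from \eqref{T-small}. In case (A),
relations \eqref{lin} and \eqref{step} give
\[
q(s')\le4C_1^2e^{\ga_1S}\ell(s)\le e^{\kappa S/2}\ell(s)\le\ell(s').
\]
In case (B) we have $D(s)\le2Kp(s)$, and so
\[
p_S(s)\ge2Ke^{\ga_-S}p(s)\ge\max\{e^{\ga_-S}D(s),\,4p(s)\}.
\]
Hence \eqref{step} gives $q(s')\le2C_1p_S(s)$ and $p(s')\ge p_S(s)/2$, which
proves (B).

Moreover, \eqref{seed} and \eqref{T-small} imply
$Kp(t_0)\ge2q(t_0)-\ell(t_0)$. Thus
\begin{equation}\label{start}
q(t_0)\le Kp(t_0)\quad\mbox{whenever}\quad q(t_0)\ge\ell(t_0).
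\end{equation}

\smallskip\noindent
{\em Step 5. Choice of the seed.}
Fix $\eta\in[\eta_0/4,\eta_0/2]$. For $n\ge1$ we define the points
$t_0<t_1<\dots<t_n=T$ backwards from $T$ by the relation
$t_{i+1}=t_i+St_i^2$. Then $t_0=t_0(n)\to0$ as $n\to\infty$. For a seeded
solution starting at $t_0$ we put
\[
\cQ=\max_{t_0\le t\le T}q(t)^2/t .
\]
We claim that there is a seeded solution for which
\begin{equation}\label{shoot}
\cQ\ge\eta^2,\quad\mbox{and either }\theta=0\mbox{ or }\cQ=\eta^2 .
\end{equation}

Weak solutions need not depend continuously on $\theta$, so we use the
Galerkin approximations of Remark~\ref{re:sol}(2), whose data are the
projections of \eqref{seed}. Let $\cQ_m(\theta)$ be defined by the same
formulas for the $m$-th approximation. This function is continuous, and
$\cQ_m(\theta)\ge\theta^2$. Let $\theta_m\in[0,\eta]$ be the least
$\theta\ge0$ with $\cQ_m(\theta)\ge\eta^2$. Then $\theta_m=0$ or
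$\cQ_m(\theta_m)=\eta^2$. Along a subsequence the same alternative holds for
all $m$, the numbers $\theta_m$ converge, and the approximations converge to
a seeded solution. The field $v$ is bounded on $[t_0,T]\times\Om$, and the
magnetic components converge strongly in $L_2((t_0,T)\times\Om)$. So the
functions $q$ converge uniformly, and \eqref{shoot} follows.

\smallskip\noindent
{\em Step 6. Uniform decay backwards in time.}
Consider the solution from Step 5. Since $q$ is nondecreasing and
$t_{i+1}\le2t_i$, we have
\begin{equation}\label{grid}
\eta^2\le\cQ\le2\max_iq(t_i)^2/t_i .
\end{equation}
If $q(t_0)\le\ell(t_0)$, then (A) gives $q(t_i)\le\ell(t_i)$ for all $i$.
This contradicts \eqref{T-small} and \eqref{grid}. Hence $q(t_0)>\ell(t_0)$.
In particular $\theta>0$, and so $\cQ=\eta^2$ by \eqref{shoot}.

Let $i_*$ be the first index with $q(t_{i_*})\le\ell(t_{i_*})$, and let
$i_*=n$ if there is none. By \eqref{start} we can apply (B) successively at
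$t_0,\dots,t_{i_*-1}$. This gives
\begin{equation}\label{back}
q(t_i)\le Kp(t_i)\le K2^{i-i_*}p(t_{i_*})\le KC_12^{i-i_*}D(t_{i_*}),
\qquad i\le i_* .
\end{equation}
Suppose that $q(t_{i_*})\le\ell(t_{i_*})$. For $i\le i_*$ we use \eqref{back}
and the inequality $t_{i_*}\le2^{i_*-i}t_i$, and for $i>i_*$ we use (A). We
obtain
\[
\max_i\frac{q(t_i)^2}{t_i}\le2K^2C_1^2\sup_{t\le T}\frac{\ell(t)^2}{t}
<\frac{\eta_0^2}{32}\le\frac{\eta^2}2,
\]
again in contradiction with \eqref{grid}. Therefore \eqref{back} holds with
$i_*=n$.

We have $D(T)\le1$, and $1/t-1/T\le S(n-i+1)$ for $t\in[t_{i-1},t_i]$. So
\eqref{back} and \eqref{rel2} imply
\begin{equation}\label{decay}
q(t)+\|y(t)-\bar y(t)\|_\cH\le Ce^{-c/t},\qquad t_0\le t\le T,
\end{equation}
where $c=S^{-1}\log2$ and $C$ does not depend on $n$ and $\eta$.

\smallskip\noindent
{\em Step 7. Limit transition.}
Denote the solution from Step 5 by $y^n$ and its function $q$ by $q_n$. By
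\eqref{decay} and the continuity of $\bar y$ we have $y^n(t_0(n))\to y_0$
strongly in $\cH$. By Remark~\ref{re:sol}(2) a diagonal subsequence converges
on $(0,\infty)$ to a function $y^\eta$ which satisfies \eqref{w1} and
\eqref{w2}. By lower semicontinuity it also satisfies \eqref{energy} with
$t_0=0$, and
\[
\|y^\eta(t)-\bar y(t)\|_\cH\le Ce^{-c/t},\qquad0<t\le T.
\]
Thus $y^\eta(t)\to y_0$ strongly as $t\to0$, and $y^\eta$ is a weak solution
on $[0,\infty)$ with the data $y_0$. Together with \eqref{energy}, the last
estimate also gives the second additional assertion of the theorem.

Let $b^\eta$ be the total magnetic field of $y^\eta$. For every $\eps>0$,
uniformly in $t\in[\eps,T]$,
\[
q_n(t)^2-q_n(\eps)^2\to\int_\eps^t\|v\times b^\eta\|^2d\tau .
\]
By \eqref{decay}, the supremum of $q_n(t)^2/t$ over $t_0(n)\le t\le\eps$
tends to zero as $\eps\to0$, uniformly in $n$. So the equality $\cQ=\eta^2$
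passes to the limit:
\[
\sup_{0<t\le T}\frac1t\int_0^t\|v\times b^\eta\|^2d\tau=\eta^2 .
\]
The objects $y_0$, $v$ and $T$ do not depend on $\eta$. Hence different
values of $\eta\in[\eta_0/4,\eta_0/2]$ give solutions whose magnetic fields
differ on $[0,T]$. Theorem~\ref{th:main} is proved.\qed

\section{Sharpness of the regularity threshold}\label{sec:sharp}
In this section $H_e=0$ and $h_0=0$. Then the problem always has the solution
$\bar y=(\bar u;\bar u_t;0)$, where $\bar u$ is the free elastic wave with
the data $(u_0;u_1)$. Theorem~\ref{th:main} provides compactly supported
data, lying in $H^{1+s}\times H^s$ for all $s<1/2$, for which there are also
solutions with $h\not\equiv0$. This is impossible for $s=1/2$.

\begin{theorem}\label{th:sharp}
Let $H_e=0$, $h_0=0$ and $(u_0;u_1)\in D(A^{3/4})\times D(A^{1/4})$. (This
includes all compactly supported data from $H^{3/2}\times H^{1/2}$.) Then
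$\bar y$ is the only weak solution to \eqref{el}--\eqref{ic}.
\end{theorem}

\begin{proof}
The velocity $\bar u_t$ is continuous with values in
$D(A^{1/4})=[L_2,H_0^1]_{1/2}\subset L_3(\Om)$. For any weak solution $y$,
Proposition~\ref{pr:rel} with $w^*=\bar u_t$, $v=0$ and $\bar h=0$ gives
\[
\frac12\|y(t)-\bar y(t)\|_\cH^2+\int_0^t\|\curl h\|^2d\tau
\le\int_0^t(\bar u_t\times h,\curl h)\,d\tau .
\]
On a bounded time interval the values of $\bar u_t$ form a compact set in
$L_3$. So for every $\eps>0$ we can split $\bar u_t$ into a bounded part and
a part whose $L_3$ norm is at most $\eps$. For small $\eps$ this yields
\[
|(\bar u_t\times h,\curl h)|\le\|\curl h\|^2+C\|h\|^2 .
\]
By Gronwall's lemma $y=\bar y$.
\end{proof}

\begin{remark}
We have proved only the energy inequality for the solutions of
Theorem~\ref{th:main}, and we do not know whether equality holds. Our
construction uses the singularity of the data at $x_0$ in an essential way.
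It leaves open whether a solution with smooth data can lose regularity, and
then uniqueness, at a later time.
\end{remark}

\end{document}
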